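# Complexity of Concurrent Kleene Algebra and Shape Expressions by Cyclic Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

Iterated parallel composition describes unboundedly many threads in concurrent Kleene algebra, and unboundedly many outgoing edges in schemas for graph data. The cost of deciding inclusion in its presence has been open in both settings. This paper extends the split rule of cyclic proofs for symbolic heaps from two components to any number, and obtains a sound and complete cyclic proof system. It follows that the equational theory of bi-Kleene algebras is coNEXPTIME-complete, and PSPACE-complete without parallel iteration. It also follows that containment of shape expression schemas is coNEXPTIME-complete, and EXPTIME-complete for shape graphs. With both parallel iteration and the exchange law, concurrent Kleene algebra is shown to be undecidable and to have no effective complete axiomatization.

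## 1 Introduction

Concurrent Kleene algebra [9] extends regular expressions to concurrent programs. It adds a parallel composition $\parallel$, its iteration $\dagger$, and the exchange law

$$(x\parallel y)\cdot(z\parallel w)\le (x\cdot z)\parallel(y\cdot w).$$

The algebras without this law are called bi-Kleene algebras. Expressions denote sets of pomsets, and the basic algorithmic problem is inclusion of these sets.

Laurence and Struth [15] proved that the equational theory of bi-Kleene algebras is decidable. Brunet, Pous and Struth [4] studied expressions without $\dagger$. They gave an EXPSPACE upper bound without the exchange law and proved EXPSPACE-completeness with it. The axioms with the exchange law are complete when $\dagger$ is absent [12, 15]. These works leave open the exact complexity without the exchange law. They also leave open decidability and completeness when the law and $\dagger$ are both present.

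The same operators occur in shape expression schemas (ShEx), a schema language for RDF graphs [19]. Staworko and Wieczorek [20] studied containment of these schemas and of their subclass called shape graphs. They left a gap between the lower and upper bounds in each case.

This paper settles these five questions. The middle column gives the best earlier results that we know.

| Problem | Earlier results | This paper |
|---|---|---|
| No exchange law, no $\dagger$ | PSPACE-hard, in EXPSPACE | PSPACE-complete |
| No exchange law, with $\dagger$ | coNEXPTIME-hard, decidable | coNEXPTIME-complete |
| Exchange law and $\dagger$ | open | not recursively enumerable |
| ShEx | coNEXPTIME-hard, in co2NEXPTIME$^{\rm NP}$ | coNEXPTIME-complete |
| Shape graphs | EXPTIME-hard, in coNEXPTIME | EXPTIME-complete |

We start from the following ideas, which Tatsuta, Nakazawa and Kimura [21] used for separation logic.

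1. The succedent of an entailment is a set of disjuncts.
2. A split rule reduces an entailment between compositions of two components to entailments between the components. Its premises involve a choice, and a valid conclusion always has a choice of valid premises. They call this selective local completeness.
3. Only finitely many subgoals occur, so repeated subgoals can be closed by cycles.

Under iteration the components are unboundedly many and can be permuted, so a direct generalization of the rule has infinitely many premises. We overcome this in three steps.

1. We index premises by profiles, which count the components of each kind. There are exponentially many kinds.
2. Hall's theorem removes the unknowns that say where each component goes. Exponentially many inequalities remain, but only polynomially many unknowns.
3. In this dimension, exponentially many affine functions of the profile cover all possible splits. Hence profiles with exponentially many bits suffice, and they can be tested in exponential time.

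A rule like that of [21] was used earlier for product types by Hosoya, Vouillon and Pierce [10]. Tree automata with Presburger constraints are studied in [18], and flows are used for ShEx validation in [19]. Affine candidates for integer solutions come from the quantifier elimination of Haase et al. [8]. Bozga, Iosif and Zuleger [3] recently proved EXPTIME-completeness of inclusion for regular grammars of series-parallel graphs. Those grammars define recognizable sets, so they do not cover $(a\parallel b)^\dagger$.

The lower bounds in the four decidable rows are known, and our contribution there is the upper bounds. The undecidability result does not use the split rule. It combines the counting power of iterated shuffle, known from Iwama [11], with an inseparability argument in the style of [1, 14].

Section 2 defines expressions and schemas, and Section 3 defines the proof system. Section 4 describes splits by candidates, and Section 5 bounds profiles. Sections 6 and 7 prove soundness and completeness. Section 8 gives the decision algorithm. Sections 9 and 10 apply it to bi-Kleene algebras and to shape expressions. Section 11 treats the exchange law, and Section 12 concludes.

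## 2 Expressions and Schemas

This section defines pomset expressions, and the schemas on which the proof system works. All alphabets are part of the input.

### 2.1 Expressions

A pomset is a finite partial order labelled by letters, taken up to isomorphism. The pomset $U\parallel V$ is the disjoint union of $U$ and $V$. The pomset $U\cdot V$ in addition puts all of $U$ before all of $V$. We write $1$ for the empty pomset. We consider only series-parallel pomsets, which are generated from $1$ and letters by these two operations.

A pomset is *sequential* if it is $U\cdot V$ with $U,V\neq1$, and *parallel* if it is $U\parallel V$ with $U,V\ne1$. No pomset is both. We use the following factorizations [6], where $m\ge0$.

- Every pomset is uniquely $U_1\cdots U_m$, where each $U_i$ is a letter or parallel.
- Every pomset is $U_1\parallel\dots\parallel U_m$, uniquely up to order, where each $U_i$ is a letter or sequential.

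Expressions are

$$e::=0\mid 1\mid a\mid e+e\mid e\cdot e\mid e\parallel e\mid e^*\mid e^\dagger .$$

The language $[\![e]\!]$ is defined as for regular expressions. Here $[\![e^\dagger]\!]$ consists of the parallel products of any number of members of $[\![e]\!]$. By [15], $e=f$ holds in all bi-Kleene algebras iff $[\![e]\!]=[\![f]\!]$.

### 2.2 Schemas

A *graph* has a finite set $V$ of nodes and a set of edges contained in $V\times\Lambda\times V$, where $\Lambda$ is a set of labels. A *tree* is a graph that is a rooted tree with edges directed away from the root.

A *formula* is built from linear inequalities by $\land$ and $\lor$, with a prefix of existential quantifiers. Variables range over $\mathbb N$, and integer coefficients are written in binary. Satisfiability of formulas is in NP.

A *schema* has a nonempty finite set $\Lambda$ of labels, a nonempty finite set $\mathcal P$ of predicates, and a formula $\varphi_P$ for each $P\in\mathcal P$. The elements of $\mathit{At}=\Lambda\times\mathcal P$ are *atoms*. Each $\varphi_P$ has a free variable $y_\alpha$ for every atom $\alpha$.

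We fix $n\ge2$ that bounds the length of the schema, the number of atoms, and the number of variables of each formula. It is polynomial in the input size.

Let $T$ assign a set of predicates to each node. A node $v$ *matches $P$ under $T$* if we can choose $P'\in T(v')$ for each edge $(v,\ell,v')$ so that the vector counting the chosen atoms $(\ell,P')$ satisfies $\varphi_P$. Define

$$T_0(v)=\mathcal P,\qquad T_{k+1}(v)=\{P\mid v\text{ matches }P\text{ under }T_k\}.$$

These sets decrease to a limit $T_\infty$. We write $v\models P$ for $P\in T_\infty(v)$. Then $v\models P$ iff $v$ matches $P$ under $T_\infty$. This depends only on the part of the graph reachable from $v$.

Fix a class $\mathcal K$, which is either all trees or all graphs. A predicate is *satisfiable* if some node of a member of $\mathcal K$ satisfies it. An *entailment* is $P\vdash R$ with $P\in\mathcal P$ and $R\subseteq\mathcal P$. It is *valid* if every such node that satisfies $P$ also satisfies a member of $R$.

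We will often give $\varphi_P$ by a *bag expression*

$$E::=0\mid1\mid\alpha\mid E+E\mid E\parallel E\mid E^{[i,j]}\qquad(i\le j\le\infty).$$

It denotes a subset of $\mathbb N^{\mathit{At}}$. Here $1$ is the zero vector, $\alpha$ is a unit vector, $+$ is union, and $\parallel$ is addition of vectors. The set $E^{[i,j]}$ consists of the sums of between $i$ and $j$ members of $E$.

**Lemma 2.1.** A bag expression can be converted in polynomial time to a formula that defines the same set.

*Proof.* Take a variable $k_E$ for each occurrence of a subexpression $E$, with value $1$ for the whole expression. Impose the following conditions.

- If $E=0$, then $k_E=0$.
- If $E=F+G$, then $k_E=k_F+k_G$.
- If $E=F\parallel G$, then $k_E=k_F=k_G$.
- If $E=F^{[i,j]}$, then $ik_E\le k_F\le jk_E$. For $j=\infty$, replace the second inequality by $k_E\ge1\lor k_F=0$.

Let $y_\alpha$ be the sum of the variables for the occurrences of $\alpha$. By induction on $E$, the vectors contributed by $E$ when $k_E=k$ are exactly the sums of $k$ members of $E$. □

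**Lemma 2.2.** The set of satisfiable predicates is computable in polynomial space.

*Proof.* For $I\subseteq\mathcal P$, let $F(I)$ be the set of $P$ such that $\varphi_P$ has a solution that is zero outside $\Lambda\times I$. For trees, induction on the height shows that the required set is the least fixed point of $F$.

For graphs it is the greatest fixed point. Indeed, the satisfiable predicates form a set $I$ with $I\subseteq F(I)$. Conversely, assume $I\subseteq F(I)$. Choose a solution $y^P$ for each $P\in I$, and let $b\ge1$ bound their entries. Take the nodes $I\times\{1,\dots,b\}$, with an $\ell$-edge from $(P,i)$ to $(P',j)$ whenever $j\le y^P_{(\ell,P')}$. Then $P\in T_k((P,i))$ for all $k$, by induction on $k$.

Either fixed point is reached after at most $n$ rounds of NP queries. □

## 3 System CSplit

This section defines the proof system.

### 3.1 Profiles

A *piece* is a triple $c=(\ell,P',R')$ with $\ell\in\Lambda$, $P'\in\mathcal P$ and $R'\subseteq\mathcal P$. It describes an $\ell$-edge to a node that satisfies $P'$ and no member of $R'$. Its *entailment* is $P'\vdash R'$. Its set of *allowed atoms* is

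$$\mathrm{Al}(c)=\{(\ell,Q')\mid Q'\notin R'\}.$$

There are at most $n2^n$ pieces.

**Definition 3.1.** A *profile* $x$ assigns a natural number $x_c$ to each piece $c$. We regard it as a multiset with $x_c$ copies of $c$, and write $|x|$ for its size. Its *support* is $\{c\mid x_c>0\}$.

- $x$ *fits* $P$ if the vector $y_{(\ell,P')}=\sum_{R'}x_{(\ell,P',R')}$ satisfies $\varphi_P$.
- $x$ *splits into* $Q$ if each copy of each piece can be given an allowed atom so that the vector counting these atoms satisfies $\varphi_Q$. Different copies may get different atoms.
- $x$ is *critical* for $P\vdash R$ if it fits $P$ and splits into no $Q\in R$.

A profile is *small* if each entry has at most $2^{\kappa n^2}$ bits. Here $\kappa$ is an absolute constant, fixed in Lemma 5.1.

### 3.2 Inference Rules

The system has two rules.

$$\frac{}{P\vdash R}\ (\mathrm{Unsat})\qquad\qquad \frac{P_x\vdash R_x\quad(\text{for every small critical profile }x\text{ of }P\vdash R)}{P\vdash R}\ (\mathrm{Split})$$

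The rule (Unsat) requires that $P$ is not satisfiable. The rule (Split) requires $R\ne\emptyset$. In an instance of (Split), the premise $P_x\vdash R_x$ is the entailment of one chosen piece in the support of $x$. In particular, there is no instance if the zero profile is critical.

**Example 3.2.** Let $P$ be defined by $(\ell_1,P_1)\parallel(\ell_2,P_2)$ with $\ell_1\ne\ell_2$. Let $R$ consist of predicates defined by $(\ell_1,Q_1^i)\parallel(\ell_2,Q_2^i)$ for $i\in I$. A critical profile has two pieces $(\ell_1,P_1,R_1)$ and $(\ell_2,P_2,R_2)$, such that $Q^i_1\in R_1$ or $Q^i_2\in R_2$ for every $i$. Up to weakening of succedents, the rule asks for

$$P_1\vdash\{Q_1^i\mid i\in I'\}\quad\text{or}\quad P_2\vdash\{Q_2^i\mid i\in I-I'\}$$

for every $I'\subseteq I$. This is the rule $(*)$ of [21].

### 3.3 Proofs

A *cyclic proof* is a finite derivation in which every open assumption repeats an entailment strictly below it. Call a set of entailments *closed* if each member is the conclusion of a rule instance whose premises are in the set.

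The entailments of a cyclic proof form a closed set. Conversely, each member of a closed set has a cyclic proof: apply the rule instances upward, and stop each branch at its first repetition. This stops because there are at most $n2^n$ entailments.

## 4 Candidates for Splits

This section shows that exponentially many affine functions decide whether a profile splits. For $J\subseteq \mathit{At}$, put

$$h_J(x)=\sum_{c:\ \mathrm{Al}(c)\cap J\neq\emptyset}x_c .$$

**Lemma 4.1.** The copies in $x$ can be given allowed atoms with counting vector $y$ iff

$$\sum_{\alpha}y_\alpha=|x|\qquad\text{and}\qquad\sum_{\alpha\in J}y_\alpha\le h_J(x)\quad\text{for all }J\subseteq\mathit{At}.$$

*Proof.* Form a bipartite graph with $y_\alpha$ copies of each atom $\alpha$ on one side and $x_c$ copies of each piece $c$ on the other. Join them when $\alpha\in\mathrm{Al}(c)$. The required assignment exists iff this graph has a perfect matching. A set of copies whose atoms form $J$ has exactly $h_J(x)$ neighbours. Hence the claim is Hall's theorem. □

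We use the proximity theorem of Cook, Gerards, Schrijver and Tardos, in the case of the zero objective function.

**Theorem 4.2 ([5]).** Let $A$ be an integer matrix with $k$ columns, all of whose subdeterminants have absolute value at most $\Delta$. If $Aw\le r$ has an integer solution, then for every real solution $\bar w$ there is an integer solution $w$ with $\|w-\bar w\|_\infty\le k\Delta$.

Fix $Q\in\mathcal P$. The body of $\varphi_Q$ is equivalent to a disjunction of at most $2^n$ systems, each with at most $n$ inequalities. Fix one system. Let $w=(y,z)$ be its $k\le n$ free and bound variables. Add $w\ge0$ and the conditions of Lemma 4.1, and write the result as

$$Aw\le r(x).\tag{1}$$

The matrix $A$ does not depend on $x$. It has at most $2^n+2n+2$ rows, and its entries have absolute value at most $2^n$. Each component of $r(x)$ is a constant of absolute value at most $2^n$, or is a sum of distinct $x_c$ up to sign. Every subdeterminant of $A$ has absolute value at most

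$$n!\,2^{n^2}\le\Delta:=2^{2n^2}.$$

By Lemma 4.1, $x$ splits into $Q$ iff one of the systems (1) has an integer solution.

**Definition 4.3.** A *candidate* for $Q$ consists of a system (1), a set $I$ of $k$ rows with $A_I$ nonsingular, and a vector $g\in\mathbb Z^k$ with $\|g\|_\infty\le n\Delta^2$. Put $D=|\det A_I|$ and

$$w(x)=A_I^{-1}r_I(x)+g/D.$$

The candidate *works at* $x$ if $w(x)$ is integral and $Aw(x)\le r(x)$.

**Lemma 4.4 (Candidate Lemma).**

(1) A profile splits into $Q$ iff some candidate for $Q$ works at it.

(2) There are $2^{O(n^3)}$ candidates, and they can be listed in exponential time.

(3) Integrality of $w(x)$ depends only on $x$ modulo $D$, and $1\le D\le\Delta$. The condition $Aw(x)\le r(x)$ is a conjunction of linear inequalities in $x$ whose coefficients and constants are integers of absolute value $2^{O(n^2)}$.

*Proof.* (1) A working candidate gives an integer solution of (1).

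Conversely, assume that (1) has an integer solution. Its polyhedron is nonempty and lies in the nonnegative orthant, so it has a vertex $\bar w=A_I^{-1}r_I(x)$. Theorem 4.2 gives an integer solution $w$ with $\|w-\bar w\|_\infty\le n\Delta$. Put $g=D(w-\bar w)$. Since $DA_I^{-1}$ is an integer matrix, $g$ is integral. Also $\|g\|_\infty\le n\Delta^2$ and $w(x)=w$.

(2) Their number is at most $2^n(2^n+2n+2)^n(2n\Delta^2+1)^n$.

(3) The entries of $DA_I^{-1}$ are cofactors up to sign, so their absolute values are at most $\Delta$. Hence $Dw(x)$ is an affine function of $x$ with integer coefficients and constants of absolute value $2^{O(n^2)}$. This gives the first claim. For the second, multiply the inequalities by $D$. □

## 5 Small Profiles

This section shows that the rule (Split) loses nothing by ignoring large profiles.

**Lemma 5.1.** There is an absolute constant $\kappa$ with the following property. If $x$ is critical for $P\vdash R$, then some small critical profile for $P\vdash R$ has its support contained in that of $x$.

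*Proof.* Assume $x\ne0$, since otherwise $x$ is small. Put $M=\Delta!$. For $c$ in the support of $x$, let $\rho_c$ be the remainder of $x_c$ modulo $M$. We look for $x'$ of the form

$$x'_c=\rho_c+Mu_c\quad(u_c\in\mathbb N)$$

on the support of $x$, with $x'_c=0$ elsewhere. We impose two sets of conditions.

- Choose a system in the disjunctive form of $\varphi_P$ which shows that $x$ fits $P$. Require it for $x'$, with unknowns $z\ge0$ for its bound variables.
- Consider each inequality from Lemma 4.4 (3), for each candidate for each $Q\in R$. Require that it has the same truth value at $x'$ as at $x$. Over the integers, the negation of an inequality is again an inequality.

Any integer solution gives a profile $x'$ that fits $P$. Every $D$ divides $M$, so the same candidates work at $x'$ as at $x$. By Lemma 4.4 (1), $x'$ is critical.

The conditions form a system of linear inequalities in $d\le n2^n+n$ nonnegative unknowns $(u,z)$. It has an integer solution, given by $x$ itself. Its coefficients and constants are bounded by $H=M\cdot2^{O(n^2)}$. Hence every subdeterminant of its augmented matrix is bounded by

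$$\Delta'=(d+1)!\,H^{d+1},$$

whatever the number of inequalities.

By Cramer's rule, a vertex of its polyhedron has entries at most $\Delta'$. By Theorem 4.2, it has an integer solution with entries at most $(d+1)\Delta'$. For this solution,

$$x'_c\le M+M(d+1)\Delta'.$$

Since $\log M\le\Delta\log\Delta=2^{O(n^2)}$ and $d=2^{O(n)}$, this number has $2^{O(n^2)}$ bits. □

## 6 Soundness of CSplit

This section proves soundness by induction on the approximations $T_k$. They play the role that the heap size has in [21], and they also work on cyclic graphs.

**Definition 6.1.** $P\vdash R$ is *$k$-valid* if $v\models P$ implies $R\cap T_k(v)\ne\emptyset$, for every node $v$ of a member of $\mathcal K$.

**Lemma 6.2.** If the premises of an instance of (Split) are $k$-valid, then its conclusion is $(k+1)$-valid.

*Proof.* Let the conclusion be $P\vdash R$. Suppose that $v\models P$ and $R\cap T_{k+1}(v)=\emptyset$.

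Let the edges from $v$ be $(v,\ell_i,v_i)$. Choose $P_i\in T_\infty(v_i)$ witnessing that $v$ matches $P$. Put $R_i=\mathcal P-T_k(v_i)$, and let $x$ count the pieces $(\ell_i,P_i,R_i)$. Then $x$ fits $P$.

If $x$ split into some $Q\in R$, then $v$ would match $Q$ under $T_k$, so $Q\in T_{k+1}(v)$. Hence $x$ is critical.

Lemma 5.1 gives a small critical profile whose support is contained in that of $x$. Its premise is $P_i\vdash R_i$ for some $i$. But $v_i\models P_i$ and $R_i\cap T_k(v_i)=\emptyset$, so this premise is not $k$-valid. This is a contradiction. □

**Theorem 6.3 (Soundness).** Every member of a closed set is valid.

*Proof.* We show by induction on $k$ that all members are $k$-valid. A conclusion of (Unsat) is $k$-valid for every $k$. A conclusion of (Split) is $0$-valid because its succedent is nonempty. Lemma 6.2 gives the induction step. On each finite graph $T_\infty=T_k$ for some $k$, so validity follows. □

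## 7 Selective Local Completeness of Rule (Split)

This section shows that a valid conclusion admits a choice of valid premises, and deduces completeness.

**Lemma 7.1.** Let $x$ be critical for $P\vdash R$. If the entailment of every piece in the support of $x$ is invalid, then $P\vdash R$ is invalid.

*Proof.* For each copy of each piece $(\ell,P',R')$, take a node that satisfies $P'$ and no member of $R'$, together with the part reachable from it. Take these structures pairwise disjoint. Add a new node $v$, with an $\ell$-edge to each chosen node.

The result is in $\mathcal K$, and the old nodes satisfy the same predicates as before. Since $x$ fits $P$, we have $v\models P$.

Suppose $v\models Q$ for some $Q\in R$. Each predicate chosen in this match is satisfied by the corresponding successor, so it lies outside that successor's $R'$. Hence $x$ splits into $Q$, which contradicts criticality. □

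**Theorem 7.2 (Completeness).** Every valid entailment has a cyclic proof.

*Proof.* We show that the valid entailments form a closed set. If $P\vdash\emptyset$ is valid, then (Unsat) applies. Let $P\vdash R$ be valid with $R\neq\emptyset$. By Lemma 7.1, every critical profile has a piece in its support whose entailment is valid. Choosing these pieces gives an instance of (Split) with valid premises. □

## 8 Decision Algorithm

This section decides validity by searching for a reason why no cyclic proof exists.

**Definition 8.1.** The set of *refutable* entailments is the least set with the following properties.

- $P\vdash\emptyset$ is refutable if $P$ is satisfiable.
- For $R\ne\emptyset$, $P\vdash R$ is refutable if it has a critical profile such that the entailments of all pieces in the support are refutable.

By Lemma 5.1, requiring the profile to be small gives the same set.

**Lemma 8.2.** An entailment is invalid iff it is refutable.

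*Proof.* Refutable entailments are invalid, by induction and Lemma 7.1.

For the converse, we show that the other entailments form a closed set. If $P\vdash\emptyset$ is not refutable, then (Unsat) applies. If $P\vdash R$ is not refutable and $R\ne\emptyset$, then each critical profile has a piece in its support whose entailment is not refutable. These pieces give an instance of (Split). Now apply Theorem 6.3. □

**Theorem 8.3.** Validity of entailments is in coNEXPTIME, both over trees and over graphs.

*Proof.* The following nondeterministic algorithm accepts exactly the refutable entailments.

1. Guess a list of distinct entailments that ends with the input.
2. For each member $P\vdash\emptyset$, check that $P$ is satisfiable.
3. For each other member $P\vdash R$, guess a small profile $x$. Check that the entailments of its support occur earlier in the list.
4. Check that $x$ fits $P$.
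5. Check that no candidate for any $Q\in R$ works at $x$.

The list and the profiles have $2^{O(n^2)}$ bits. Step 2 uses Lemma 2.2. Step 4 is an NP test on a formula of exponential size. Step 5 is correct and takes deterministic exponential time by Lemma 4.4. Hence invalidity is in NEXPTIME by Lemma 8.2. □

## 9 Complexity of Bi-Kleene Algebra

This section translates expressions into schemas over trees and derives the complexity bounds.

### 9.1 Unfolding of Expressions

For each subexpression $g$ of the input, take a symbol $\langle g\rangle$. Put $\nu(g)=1$ if $1\in[\![g]\!]$, and $\nu(g)=0$ otherwise. We define a regular expression $\mathrm{seq}(g)$ and a bag expression $\mathrm{par}(g)$ over these symbols. Both maps fix $0$ and $1$, send a letter $a$ to $\langle a\rangle$, and commute with $+$.

The map $\mathrm{seq}$ commutes with $\cdot$ and $*$, and

$$\mathrm{seq}(g\parallel h)=\langle g\parallel h\rangle+\nu(g)\,\mathrm{seq}(h)+\nu(h)\,\mathrm{seq}(g),\qquad \mathrm{seq}(g^\dagger)=\langle g^\dagger\rangle+1+\mathrm{seq}(g).$$

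The map $\mathrm{par}$ commutes with $\parallel$, sends $\dagger$ to the exponent $[0,\infty]$, and

$$\mathrm{par}(g\cdot h)=\langle g\cdot h\rangle+\nu(g)\,\mathrm{par}(h)+\nu(h)\,\mathrm{par}(g),\qquad \mathrm{par}(g^*)=\langle g^*\rangle+1+\mathrm{par}(g).$$

A summand with coefficient $0$ is omitted. Both expressions have linearly many operators.

**Lemma 9.1.** Let $m\ge0$.

(1) Let each $U_i$ be a letter or parallel. Then $U_1\cdots U_m\in[\![g]\!]$ iff $\mathrm{seq}(g)$ contains a word $\langle g_1\rangle\cdots\langle g_m\rangle$ with $U_i\in[\![g_i]\!]$ for all $i$.

(2) Let each $U_i$ be a letter or sequential. Then $U_1\parallel\dots\parallel U_m\in[\![g]\!]$ iff $\mathrm{par}(g)$ contains a bag $\langle g_1\rangle,\dots,\langle g_m\rangle$ with $U_i\in[\![g_i]\!]$ for all $i$.

*Proof.* (1) By induction on $g$. The cases $0$, $1$, $a$ and $+$ are immediate.

Cases $\cdot$ and $*$. By unique factorization, every way of writing $U_1\cdots U_m$ as a sequential product cuts the list into consecutive segments. Apply the induction hypothesis to the segments.

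Cases $\parallel$ and $\dagger$. Each summand of $\mathrm{seq}(g)$ describes only members of $[\![g]\!]$. Conversely, let $U=U_1\cdots U_m\in[\![g]\!]$. If $m=1$, use the word $\langle g\rangle$. Otherwise $U$ is empty or sequential, so a parallel product equal to $U$ has at most one nonempty factor. The remaining summands cover this case.

(2) Exchange the two products in this argument, and replace segments by sub-multisets. □

### 9.2 Translation into Schemas

We code each nonempty pomset by a tree, using the factorizations of Section 2.1.

- A letter $a$ is coded by a root with one $a$-edge to a leaf.
- A parallel pomset is coded by a root with a $\mathsf p$-edge to the code of each factor.
- A sequential pomset $U_1\cdots U_m$ is coded by $\mathrm{list}(U_1,\dots,U_m)$.

Here the empty list is a leaf. A nonempty list has an $\mathsf{hd}$-edge to the code of its first member and a $\mathsf{tl}$-edge to the remaining list. The labels $\mathsf p,\mathsf{hd},\mathsf{tl}$ are new, so distinct pomsets have non-isomorphic codes.

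For each subexpression $g$, build an automaton for the words of length at least two in $\mathrm{seq}(g)$. We take it of polynomial size, with one initial state, and without empty or useless transitions. The schema has the following predicates.

- $\mathrm{Leaf}$ is defined by $1$.
- $L_g$ is defined by the sum of the atoms $(a,\mathrm{Leaf})$ over the letters $a\in[\![g]\!]$.
- $W_q$, for an automaton state $q$, is defined by the sum of
$$\big((\mathsf{hd},L_h)+(\mathsf{hd},C_h)\big)\parallel(\mathsf{tl},W_{q'})$$
over the transitions from $q$ to $q'$ labelled $\langle h\rangle$, plus $1$ if $q$ is final.
- $S_g$ is $W_q$ for the initial state $q$ of the automaton of $g$.
- $C_g$ is defined by $\mathrm{par}(g)$ with each $\langle h\rangle$ replaced by $(\mathsf p,L_h)+(\mathsf p,S_h)$, together with the condition $\sum_\alpha y_\alpha\ge2$.

The value $\nu(g)$ and the letters in $[\![g]\!]$ are computed by recursion on $g$. By Lemma 2.1, the whole schema is computable in polynomial time.

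**Lemma 9.2.** The root of a tree satisfies $L_g$, $S_g$ or $C_g$ iff the tree codes, respectively, a letter, a sequential pomset or a parallel pomset in $[\![g]\!]$.

*Proof.* We prove this together with the following claim. The root satisfies $W_q$ iff the tree is $\mathrm{list}(U_1,\dots,U_m)$, where each $U_i$ is a letter or parallel, and some word $\langle g_1\rangle\cdots\langle g_m\rangle$ with $U_i\in[\![g_i]\!]$ is accepted from $q$.

We use induction on the tree. The case of $L_g$ is immediate. The claim for $W_q$ follows from its definition and the induction hypothesis for the successors. The case of $S_g$ then follows by Lemma 9.1 (1). The case of $C_g$ follows from the induction hypothesis and Lemma 9.1 (2). □

Hence $[\![e]\!]\subseteq[\![f]\!]$ iff $\nu(e)\le\nu(f)$ and the entailments

$$L_e\vdash\{L_f\},\qquad S_e\vdash\{S_f\},\qquad C_e\vdash\{C_f\}\tag{2}$$

are valid over trees.

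### 9.3 Complexity Bounds

**Theorem 9.3.**

(1) Inclusion and equality of languages of expressions are coNEXPTIME-complete. Hence so is the equational theory of bi-Kleene algebras.

(2) Without $\dagger$, both problems are PSPACE-complete. Inclusion $[\![e]\!]\subseteq[\![f]\!]$ is in PSPACE even when only $e$ is free of $\dagger$.

*Proof.* Inclusion and equality reduce to each other by using $+$.

(1) The upper bound follows from the entailments (2) and Theorem 8.3. Expressions without $\cdot$ and $*$ are commutative regular expressions. Their equivalence problem is coNEXPTIME-hard by Haase and Hofman [7].

(2) Ordinary regular expressions give PSPACE-hardness. For the upper bound, we search nondeterministically for a refutation of one of the entailments (2), following Definition 8.1 from the goal.

Every antecedent in the search is $\mathrm{Leaf}$ or a predicate of a subexpression $g$ of $e$. Since $g$ has no $\dagger$, each bag in $\mathrm{par}(g)$ has at most $|g|$ elements. So every fitting profile has at most $|e|+2$ copies. We guess it, and check criticality in polynomial space by trying all assignments of atoms. Empty succedents are handled by Lemma 2.2.

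We then call the search on each piece. The call for a $\mathsf{tl}$-piece is made last and replaces the current call. A word or bag of size at least two in $\mathrm{seq}(g)$ or $\mathrm{par}(g)$ mentions only proper subexpressions of $g$. Hence every other call goes to $\mathrm{Leaf}$ or to a proper subexpression, and the stack has depth $O(|e|)$. Savitch's theorem gives the claim. □

### 9.4 Branching Automata

The translation also allows recursion through parallel composition. A *branching automaton* [16] with binary forks has finitely many states, letter transitions $(p,a,q)$, forks $(p,\{p_1,p_2\})$ and joins $(\{q_1,q_2\},q)$. The braces denote multisets. The sets $[\![p,q]\!]$ are the least sets such that:

- $a\in[\![p,q]\!]$ for each letter transition $(p,a,q)$;
- $[\![p,r]\!]\cdot[\![r,q]\!]\subseteq[\![p,q]\!]$;
- $[\![p_1,q_1]\!]\parallel[\![p_2,q_2]\!]\subseteq[\![p,q]\!]$ for each fork and join as above.

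The language is the union of $[\![p,q]\!]$ over initial $p$ and final $q$. Decidability of inclusion follows from Bedon's complementation theorem [2].

**Proposition 9.4.** Inclusion for these automata is in coNEXPTIME.

*Proof.* Use pairs of states in place of subexpressions. Let $\mathrm{seq}(p,q)$ consist of the words $\langle r_0,r_1\rangle\cdots\langle r_{m-1},r_m\rangle$ with $m\ge1$, $r_0=p$ and $r_m=q$. Let $\mathrm{par}(p,q)$ consist of the bags generated from $X_{pq}$ by the context-free rules

$$X_{pq}\to\langle p,q\rangle,\qquad X_{pq}\to X_{p_1q_1}X_{p_2q_2}\quad\text{for each fork and join as above}.$$

All the pomsets involved are nonempty, so Lemma 9.1 holds by induction on the generation of $[\![p,q]\!]$. A formula for the Parikh image of a context-free grammar is computable in polynomial time [22]. Hence Section 9.2 applies. Each succedent now collects the predicates for all initial and final pairs of the second automaton. □

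## 10 Complexity of Shape Expressions

This section closes the two gaps left in [20].

A *shape expression schema* is a schema whose predicates are defined by bag expressions. A graph *conforms* to it if every node satisfies some predicate. Containment asks whether every graph conforming to the first schema conforms to the second.

A *shape graph* is such a schema in which each definition is a product $\alpha_1^{I_1}\parallel\dots\parallel\alpha_m^{I_m}$ of atoms with intervals. In [20] the intervals are $[1,1]$, $[0,1]$, $[0,\infty]$ and $[1,\infty]$. Our upper bound allows all intervals.

**Theorem 10.1.** Containment of shape expression schemas is coNEXPTIME-complete.

*Proof.* Hardness is shown in [20]. For the upper bound, take the disjoint union of the two schemas, with predicate sets $\mathcal P_1$ and $\mathcal P_2$. We claim that containment holds iff $P\vdash\mathcal P_2$ is valid over graphs for every $P\in\mathcal P_1$.

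Validity clearly implies containment. Conversely, let $v$ satisfy $P\in\mathcal P_1$ and no member of $\mathcal P_2$. Every successor of a node that satisfies a member of $\mathcal P_1$ again satisfies one. So the part reachable from $v$ conforms to the first schema and not to the second.

Now apply Lemma 2.1 and Theorem 8.3. □

In a shape graph, add the intervals of repeated atoms, and give $[0,0]$ to absent atoms. Then each $\varphi_Q$ is a conjunction of conditions $l_\alpha\le y_\alpha\le u_\alpha$, where $l_\alpha\le u_\alpha\le\infty$.

**Lemma 10.2.** A profile $x$ splits into such a $Q$ iff, for all $J\subseteq\mathit{At}$,

$$\sum_{c:\ \mathrm{Al}(c)\subseteq J}x_c\le\sum_{\alpha\in J}u_\alpha\qquad\text{and}\qquad\sum_{\alpha\in J}l_\alpha\le h_J(x).$$

*Proof.* Necessity follows by counting.

For sufficiency, create $u_\alpha$ slots for each $\alpha$, or $|x|+l_\alpha$ slots if $u_\alpha=\infty$. Mark $l_\alpha$ of them. Join each copy of a piece to the slots of its allowed atoms. By Hall's theorem, the first inequalities give a matching that covers all copies. The second inequalities give a matching that covers all marked slots.

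In a bipartite graph, if one matching covers a set on one side and another covers a set on the other side, then a single matching covers both sets [17]. Such a matching is a split. □

**Theorem 10.3.** Containment of shape graphs is EXPTIME-complete.

*Proof.* Hardness is shown in [20]. For the upper bound, we compute the refutable entailments by iterating Definition 8.1. There are at most $n2^n$ rounds. It suffices to decide in exponential time whether $P\vdash R$ has a critical profile supported in a given set of pieces.

For each $Q\in R$, choose one inequality of Lemma 10.2 to be violated. There are $2^{O(n^2)}$ choices, and we try all of them. Together with the conditions for fitting $P$, a choice gives at most $3n$ conditions. Each bounds a sum of distinct $x_c$ from above by a number less than $B=n2^n+1$, or from below by a number at most $B$.

Record the vector of these sums, replacing values above $B$ by $B$. There are $(B+1)^{3n}=2^{O(n^2)}$ such vectors. Adding one copy of a piece updates the vector. So the question is a reachability problem in a graph of exponential size. □

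## 11 Undecidability with the Exchange Law

This section shows that Theorem 9.3 (1) has no analogue under the exchange law.

The axioms of concurrent Kleene algebra are Kozen's axioms [13] for $(+,\cdot,*,0,1)$, the same axioms for $(+,\parallel,\dagger,0,1)$, commutativity of $\parallel$, and the exchange law. Let $[\![f]\!]{\downarrow}$ consist of the pomsets obtained from members of $[\![f]\!]$ by adding order. The inequality $e\le f$ is *valid with exchange* if $[\![e]\!]\subseteq[\![f]\!]{\downarrow}$.

The words in $[\![f]\!]{\downarrow}$ are the linearizations of members of $[\![f]\!]$. They form the word language obtained by reading $\parallel$ as shuffle and $\dagger$ as iterated shuffle. Word languages with these operations satisfy the axioms [9].

Take a deterministic machine with two counters, both initially zero. Each non-halting state has either one incrementing transition, or a decrementing transition and a zero test for the same counter. A decrement requires a positive counter. We use the transitions as letters, and write $\Sigma$ for their sum.

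For a counter $i$, let $I_i$, $D_i$ and $Z_i$ be the sums of its increments, decrements and zero tests. Let $O_i$ be the sum of all letters outside $I_i$ and $D_i$. Put

$$B_i=\big((I_i\parallel D_i)+O_i\big)^\dagger,\qquad f=\sum_{i=1,2}\Big(B_i\cdot D_i+(B_i\parallel I_i\parallel I_i^\dagger)\cdot Z_i\Big)\cdot\Sigma^*.$$

Let $e$ be a regular expression for the paths from the initial state to the halting state, with the counters ignored.

**Lemma 11.1.**

(1) $e\le f$ is valid with exchange iff the machine does not halt. If it halts, $e\le f$ is not derivable.

(2) If the run of the machine repeats a configuration, then $e\le f$ is derivable.

*Proof.* (1) The *$i$-balance* of a word is its number of increments of counter $i$ minus its number of decrements. The words of $B_i$ are those of balance zero. The words of $B_i\parallel I_i\parallel I_i^\dagger$ are those of positive balance.

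So a word belongs to $f$ iff it contains a decrement at balance zero or a zero test at positive balance. A path in $e$ avoids both iff it is the halting run. This proves the first claim. If the machine halts, the inequality fails in word languages, which proves the second.

(2) The counters of the run are bounded by some $b$. Fix $i$, and consider the automaton with states $0,\dots,b$ that tracks the $i$-balance while it stays in this range. Its transition matrix $M$ has entries $I_i$, $D_i$ and $O_i$. Let $G_{i,k}$ be the entry $(0,k)$ of $M^*$.

Every path in $e$ has a first illegal step. The part before it is a prefix of the run, by determinism. Hence

$$e\le\sum_{i=1,2}\Big(G_{i,0}\cdot D_i+\sum_{k=1}^bG_{i,k}\cdot Z_i\Big)\cdot\Sigma^*\tag{3}$$

is a true inclusion of regular languages. It is derivable by Kozen's completeness theorem [13].

Let $t_k$ be the parallel product of $B_i$ and $k$ copies of $I_i$. The exchange law gives $x\cdot y=(x\parallel1)\cdot(1\parallel y)\le x\parallel y$. Hence we can derive

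$$1\le t_0,\qquad t_k\cdot I_i\le t_{k+1},\qquad t_{k+1}\cdot D_i\le t_k,\qquad t_k\cdot O_i\le t_k.$$

So the row vector $t=(t_0,\dots,t_b)$ satisfies $tM\le t$. Matrices over a Kleene algebra satisfy the induction axioms [13], so $tM^*\le t$. Since $1\le t_0$, we obtain $G_{i,k}\le t_k$.

Finally, $t_0=B_i$, and $t_k\le B_i\parallel I_i\parallel I_i^\dagger$ for $k\ge1$. Substituting into (3) gives $e\le f$. □

**Theorem 11.2.**

(1) The set of inequalities valid with exchange is not recursively enumerable. Hence it has no sound and complete recursively enumerable axiomatization.

(2) Derivability from the axioms of concurrent Kleene algebra is undecidable.

*Proof.* (1) Non-halting of two-counter machines is not recursively enumerable. Apply Lemma 11.1 (1).

(2) Take two disjoint recursively enumerable sets that no decidable set separates. From a number, construct a machine that halts if the number is in the first set, and enters a cycle of configurations if it is in the second. By Lemma 11.1, a decision procedure for derivability would separate the two sets. □

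## 12 Conclusion

We have extended the split rule of [21] to compositions of unboundedly many unordered components, and proved that the resulting cyclic proof system is sound and complete. Its analysis determines the complexity of bi-Kleene algebra, with and without parallel iteration, and of containment for shape expression schemas and shape graphs. We have also shown that parallel iteration together with the exchange law admits neither a decision procedure nor an effective complete axiomatization.

It remains to find useful decidable fragments that have both parallel iteration and the exchange law. Another direction is to adapt profiles to schemas that also constrain incoming edges.
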